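\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\G}{\mathsf G}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\ISL}{\mathit{ISL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Div}{\mathit{Div}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Multiple elliptic gamma functions, higher gerbes and $\SL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

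\begin{document}
\maketitle

\noindent The multiple elliptic gamma functions \cite{Ni} are the products
\[
G_r(z|\tau_0,\dots,\tau_r)=\prod_{j\in\Z_{\ge0}^{r+1}}
\bigl(1-\e(z+j\cdot\tau)\bigr)^{(-1)^r}\bigl(1-\e(-z+(j+\mathbf 1)\cdot\tau)\bigr),
\]
where $\e(z)=e^{2\pi iz}$ and $\im\tau_k>0$. They are extended to $\im\tau_k\neq0$ by the rule
$G_r(z|\dots,-\tau_k,\dots)=G_r(z+\tau_k|\dots,\tau_k,\dots)^{-1}$.
Thus $G_0$ is a theta function and $G_1$ is the elliptic gamma function.
A three-term relation for $G_1$ found in \cite{FV} was generalized by Narukawa \cite{Na}:
if $n\ge2$ and no ratio $x_j/x_k$ with $j\ne k$ is real, then
\begin{equation}\label{nar}
\prod_{k=1}^nG_{n-2}\Bigl(\frac w{x_k}\Big|\Bigl(\frac{x_j}{x_k}\Bigr)_{j\neq k}\Bigr)^{(-1)^n}
=\e\Bigl(-[t^0]\frac{e^{tw}}{\prod_k(1-e^{tx_k})}\Bigr).
\end{equation}
Here $[t^m]$ denotes a Laurent coefficient at $t=0$.

Felder, Henriques, Rossi and Zhu \cite{F,FHRZ} showed that $G_1$ is a component of a
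meromorphic section of an $\ISL_3(\Z)$-equivariant hermitian holomorphic gerbe.
They observed that most of their algebraic identities extend to higher rank, while their
geometric picture was confined to $n\le3$. Morain \cite{M1,M2} attached products of
$G_{n-2}$ to tuples of linear forms and proved coboundary and cocycle relations under
conditions on the position of the forms. After smoothing, these give cocycles on certain
groups of units. He conjectures \cite{M3} that their values satisfy a Kronecker limit
formula for fields with one complex place, as proved for cubic fields in \cite{BCG}.

In this paper we construct the gerbe in every rank $n$, for the whole group $\ISL_n(\Z)$,
with an explicit meromorphic section made of $G_0,\dots,G_{n-2}$ (Theorem~\ref{main}).
We give its hermitian structure, compute its integral Dixmier--Douady class and characterize
it by its divisor (Theorems~\ref{herm} and~\ref{dd}). As in rank three, the gerbe is a
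\v Cech cocycle of an invariant open covering. The section, however, is defined on sets
smaller than the multiple intersections. We prove that this is unavoidable: for $n\ge4$ no
invariant open covering carries any meromorphic section of the gerbe (Theorem~\ref{nogo}).
Finally, smoothing the section gives a cocycle for a full congruence subgroup, and we prove
the Kronecker limit formula for its values in every degree (Theorems~\ref{smooth}
and~\ref{klf}).

\medskip
We begin with the space and the cochains. Fix $n\ge2$ and let $L=\Z^n\subset E=\R^n$.
The group $\G=\ISL_n(\Z)=\SL_n(\Z)\ltimes L$ acts on $E$ by affine maps. We regard
$(w,x)\in\C\times\Hom_\R(E,\C)$ as the affine function $y(p)=w+x(p)$, and let $g\in\G$ act
by $y\mapsto y\circ g^{-1}$. Put
\[
\bar X=\{y\mid x\ne0\}/\C^\times,\qquad X=\{y\mid x(E)=\C\}/\C^\times .
\]
These are the total spaces of $\cO(1)$ over $\C P^{n-1}$ and over $Y=\C P^{n-1}-\R P^{n-1}$.
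The fibre over $x$ is denoted by $F_x$. For $n=3$ the stack $[X/\G]$ is the universal triptic
curve. By a holomorphic equivariant \emph{$(n-2)$-gerbe}, or simply a gerbe, we mean a class
in $H^{n-1}_\G(X,\cO^\times)$.

A \emph{resolving system} assigns an open set $W_a$ to each tuple
$a=(a_0,\dots,a_k)\in\G^{k+1}$, subject to three conditions: $W_{ga}=gW_a$;
$W_a\subset W_b$ for each face $b$ of $a$; and for each point $y$, the tuples with $y\in W_a$
span a resolution $C_\bullet(y)$ of $\Z$ under the simplicial boundary $\partial$.
The sheaves $\bigoplus_a\Z_{W_a}$, with each summand extended by zero, then form an
equivariant resolution of the constant sheaf. Hence an invariant cocycle
$(s_a\in\mathcal F(W_a))$ defines a class in the equivariant cohomology of a sheaf
$\mathcal F$, and this class is unchanged on passing to a smaller resolving system.
We write $d$ for the coboundary. A \emph{meromorphic section} of a gerbe is a cochain with
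values in $\cM^\times$ whose coboundary is holomorphic and represents the gerbe.

Let $u_i,u_i'$ be the images of $e_1,e_2$ under the linear part of $a_i$. We use the sets
\begin{align*}
V_a&=\{y\in\bar X\mid x(u_i)\ne0\text{ for all }i\},\\
W_a&=\{y\in V_a\mid x(u_i')/x(u_i)\notin\R\text{ for all }i,\
x(u_j)/x(u_i)\notin\R\text{ for }j\ne i\}\subset X.
\end{align*}
The $V_a$ are the multiple intersections of an invariant open covering $\mathcal V$ of
$\bar X$. The $W_a$ form a resolving system on $X$. Indeed, let $c$ be a cycle of the
augmented complex $C_\bullet(y)$. Choose $u=(1,k_2,\dots,k_n)\in L$ with $x(u)$ non-zero and
outside the finitely many lines $\R x(u_i)$ occurring in $c$. Extend it to an oriented basis
$u,u',\dots$ of $L$ with $x(u')/x(u)\notin\R$. If $g$ is the matrix of this basis, then
$(g,c)$ is a chain of $C_\bullet(y)$ with boundary $c$.

\medskip
Our cochains are built from lattice points in polyhedra. This is an affine version of the
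Shintani cocycle \cite{So,H,CDG}, and we remove degenerate positions by the infinitesimal
perturbation of Hill \cite{H}. Let $t_i=(t_{i1},\dots,t_{in})$, $i\ge0$, be vectors of
indeterminates. Order the field $\Q(t_{ij})$ so that each $t_{ij}$ is positive and
infinitesimal over the field generated by its lexicographic predecessors. An increasing
relabelling of the $t_i$ preserves this order. To a tuple $a$ we attach the points
\[
p_i=a_i(\theta+t_i),\qquad \theta=-(1,2,\dots,n)/(n+1).
\]
A \emph{word} is a sequence of letters, each letter being a point $(1,p_i)$ or a vector
$(0,u)$ with $u\in L-\{0\}$. Since the $p_i$ are generic, no $(1,\delta)$ with $\delta\in L$
lies in the linear span of $n$ letters.

Write $q^\delta$ for the monomials of $\Z[L]$. For a word of length $n+1$ put
\[
\langle v_0,\dots,v_n\rangle=\sgn\det(v_0,\dots,v_n)\sum_\delta q^\delta ,
\]
where the sum is over those $\delta\in L$ for which $(1,\delta)$ is a positive combination
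of the $v_j$. Multiplying by $1-q^u$ for each vector $u$ of the word leaves a finite sum.
In this way we regard $\langle v_0,\dots,v_n\rangle$ as a rational function. It vanishes if
all the letters are vectors. We extend the bracket linearly.

\begin{lem}\label{cone}
For a word $c=[v_0,\dots,v_{n+1}]$, the rational function $\langle\partial c\rangle$ is zero.
\end{lem}

\begin{proof}
Let $\lambda_j=(-1)^j\det(v_0,\dots,\hat v_j,\dots,v_{n+1})$, so that $\sum\lambda_jv_j=0$.
We may assume $\lambda\ne0$. For $\delta\in L$ the solutions of $\sum c_jv_j=(1,\delta)$ form
a line with direction $\lambda$, on which no two coordinates vanish together. The positive
solutions form an interval. The $j$-th face contributes $\sgn\lambda_j$ to the coefficient of
$q^\delta$ exactly when $c_j$ vanishes at an endpoint of this interval. If $\lambda$ has
entries of both signs, the interval is bounded and the contributions cancel.

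Otherwise, up to a fixed sign, the coefficient is $1$ if $c_j>0$ whenever $\lambda_j=0$, and
is $0$ if not. The first coordinate of $\sum\lambda_jv_j=0$ shows that a letter with
$\lambda_j\neq0$ is a vector $u$. So the series is annihilated by $1-q^u$, and the rational
function is zero.
\end{proof}

The prism $P(a)=\sum_{i=0}^k(-1)^i[p_0,\dots,p_i,u_i,\dots,u_k]$ obeys the usual identity
\begin{equation}\label{prism}
\partial P(a)+P(\partial a)=[u_0,\dots,u_k]-[p_0,\dots,p_k].
\end{equation}
In $P(\partial a)$ the $t_i$ keep their original labels, which does not affect any bracket.
Define
\[
R_a=\langle P(a)\rangle\quad(a\in\G^n),\qquad
Q_{b,j}=-\langle u_j',P(b)\rangle\quad(b\in\G^{n-1},\ 0\le j\le n-2).
\]
For $a\in\G^{n+1}$ let $\varepsilon(a)\in\Z$ be the value of $\langle p_0,\dots,p_n\rangle$
at $q=1$. It is the signed number of lattice points in a simplex. By Lemma~\ref{cone},
$\varepsilon$ is a homogeneous $n$-cocycle of $\G$, and with \eqref{prism} we get
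\begin{equation}\label{dR}
(dR)_a=-\langle p_0,\dots,p_n\rangle .
\end{equation}

Next we turn rational functions into functions of $y$. Let $R(ty)$ be the result of
substituting $q^\delta=e^{tx(\delta)}$ in $R$ and multiplying by $e^{tw}$. Put
$B(R)=[t^0]R(ty)$.

Let $u\in L$ be primitive with $x(u)\ne0$. Let $\mathcal R_u$ be the group of fractions with
numerator in $\Z[L]$ and denominator $(1-q^u)\prod_j(1-q^{v_j})$, where $x(v_j)/x(u)\notin\R$.
For $R\in\mathcal R_u$, let $\res_uR$ be the restriction of $(1-q^u)R$ to $q^u=1$. The real
affine function $\eta_u=\im(y/x(u))$ is defined on $E/\R u$. Expanding the denominators as
geometric series in the direction $\pm\eta_u\to+\infty$ gives two expansions
$\sum c_\pm(\delta)q^\delta$ of $\res_uR$. Set
\[
g_u(R)=\prod_{\delta\in L/\Z u}
\frac{\bigl(1-\e(y(\delta)/x(u))\bigr)^{c_+(\delta)}}
{\bigl(1-\e(-y(\delta)/x(u))\bigr)^{c_-(\delta)}} .
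\]
This is a homomorphism in $R$ that depends only on $\res_uR$. By the definition of $G_r$,
\begin{equation}\label{gG}
g_u\Bigl(\frac{q^\delta}{(1-q^u)\prod_{j=0}^r(1-q^{v_j})}\Bigr)
=G_r\Bigl(\frac{y(\delta)}{x(u)}\Big|\frac{x(v_0)}{x(u)},\dots,\frac{x(v_r)}{x(u)}\Bigr)^{(-1)^r}.
\end{equation}
In particular the product converges to a meromorphic function.

\begin{lem}\label{res}
Let $y\in W_a$ with $a\in\G^n$. Let $\gamma_u$ be homomorphisms from the groups
$\mathcal R_u$ to one abelian group, each trivial on the kernel of $\res_u$. Put
$\gamma_b=\prod_j\gamma_{u_j}(Q_{b,j})$. Then $(d\gamma)_a=\prod_{j=0}^{n-1}\gamma_{u_j}(R_a)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{cone} to $[u_j',P(a)]$ and use \eqref{prism}. This gives
\[
R_a+\langle u_j',P(\partial a)\rangle+\langle u_j',p_0,\dots,p_{n-1}\rangle=0 .
\]
All terms lie in $\mathcal R_{u_j}$, by the definition of $W_a$. The last term is killed by
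$\res_{u_j}$, and so is the term of the face omitting $a_j$. Hence the factors of
$(d\gamma)_a$ that belong to the vertex $a_j$ multiply to
$\gamma_{u_j}(-\langle u_j',P(\partial a)\rangle)=\gamma_{u_j}(R_a)$.
\end{proof}

\begin{thm}\label{main}
Let $n\ge2$. The functions
\[
\phi_a=\e(-B(R_a)),\qquad a\in\G^n,
\]
form an $\ISL_n(\Z)$-invariant \v Cech $(n-1)$-cocycle of the covering $\mathcal V$ of
$\bar X$ with values in $\cO^\times$. Here $B(R_a)\in\Q(x)[w]$ has degree at most $n$ in $w$.
The functions
\[
\Gamma_b=\prod_{j=0}^{n-2}g_{u_j}(Q_{b,j})\in\cM^\times(W_b),\qquad b\in\G^{n-1},
\]
are finite products of functions $G_r^{\pm1}$ with $0\le r\le n-2$. They form an invariant
cochain on $X$, and $(d\Gamma)_a=\phi_a$ on every $W_a$.
\end{thm}

\begin{proof}
All the constructions commute with $\G$ and with rescaling $y$. Since $R_a$ has denominator
$\prod_j(1-q^{u_j})$, the function $B(R_a)$ is a homogeneous polynomial of degree $n$ in
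$(w,x)$ with rational coefficients, divided by $\prod_jx(u_j)$. So it is holomorphic on $V_a$.
By \eqref{dR},
\begin{equation}\label{dB}
d(-B(R))=\varepsilon ,
\end{equation}
and therefore $d\phi=1$. The words in $Q_{b,j}$ contain between $2$ and $n$ vectors, so
\eqref{gG} gives the stated form of $\Gamma_b$. By Lemma~\ref{res},
$(d\Gamma)_a=\prod_jg_{u_j}(R_a)$. Now $R_a$ is an integral combination of fractions
$R=q^\delta/\prod_j(1-q^{u_j})$. For each of these, \eqref{gG} and \eqref{nar} give
$\prod_jg_{u_j}(R)=\e(-B(R))$.
\end{proof}

We call the class $\cG_n$ of $\phi$ the \textbf{gamma gerbe of rank $n$}. Note that it extends
over the real locus $\R P^{n-1}$.

For $n\ge3$ the function $G_{n-2}$ is itself a component of the section, up to inversion.
Take for the entries of $b$ symmetries of the cube $[-1,0]^n$ with $u_j=e_{j+1}$, $u_0'=e_n$
and $u_j'=e_1$ for $j\ge1$. The words in $Q_{b,j}$ with two or more points contain no lattice
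point, and for $j\ge1$ the remaining word repeats $e_1$. So, writing $x_k=x(e_k)$, we have
$\Gamma_b=G_{n-2}(w/x_1|x_2/x_1,\dots,x_n/x_1)^{\pm1}$.

\medskip
A \emph{hermitian structure} is an invariant cochain $h$ of smooth positive functions with
$dh=|\phi|^{-2}$. Its existence is not automatic, because the action of $\G$ is not proper.
As in \cite{FHRZ}, it comes from Bernoulli polynomials in the imaginary parts.

\begin{thm}\label{herm}
Let $h_u(R)=\exp\bigl(4\pi[t^1](\res_uR)(t\eta_u)\bigr)$. Then the functions
$h_b=\prod_jh_{u_j}(Q_{b,j})$ on $W_b$ form a hermitian structure on $\cG_n$ over $X$.
\end{thm}

\begin{proof}
Write $R=R_a$. By Lemma~\ref{res} it suffices to prove that on $W_a$
\[
\im B(R)=-\sum_k[t^1](\res_{u_k}R)(t\eta_{u_k}).
\]
Rescale $y$ so that no $z_k=x(u_k)$ is real, and put $y_s=\re y+s\im y$. The function
$\beta(s)=[t^0]R(ty_s)$ is rational with real coefficients and bounded at infinity. It has at
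most simple poles, at the distinct real points $s_k=-\re z_k/\im z_k$, with residues
\[
r_k=-[t^1](\res_{u_k}R)(ty_{s_k})/\im z_k .
\]
Partial fractions give $\im B(R)=\im\beta(i)=-\sum_kr_k/(1+s_k^2)$. The claim follows, since
$\eta_{u_k}=-y_{s_k}/((1+s_k^2)\im z_k)$ and $[t^1]$ is homogeneous of degree one in the
affine function.
\end{proof}

\medskip
From now on $n\ge3$, so that $X$ is connected. The Dixmier--Douady class of a gerbe is its
image in $H^n_\G(X,\Z)$ under the exponential sequence. The restriction of this class to
$H^n_L(F_x,\Z)=H^n(L,\Z)=\Z$ is independent of $x$. We call it the \emph{degree}.
Let $\Div=\cM^\times/\cO^\times$. A class in $H^{n-2}_L(X,\Div)$ has a degree through the
connecting homomorphism, and this degree depends only on the restriction of the class to one
fibre.

For $v\in E$ let $D_v=\{y\in X\mid y(v)=0\}$ and $\cD_v=\bigoplus_{\delta\in L}\Z_{D_{v+\delta}}$.
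The sheaf $\cD_v$ is an $L$-equivariant direct summand of $\Div$; the projection takes
multiplicities along the $D_{v+\delta}$. The cocycle $\dv\Gamma$ takes values in $\cD_0$.
The next lemma takes the place of the pseudodivisors of \cite{F,FHRZ}.

\begin{lem}\label{thom}
Let $L_0\subset L$ be a subgroup with real span $E_0$. Let $C\subset S\subset X$ be closed
subsets, with $S$ invariant under translation by $E_0$. Let $\alpha\colon E_0\times C\to S$ be
the action map. Then
\[
H^k_{L_0}\Bigl(S,\bigoplus_{\delta\in L_0}\Z_{\delta C}\Bigr)=H^k(S,R\alpha_!\Z),
\]
the cohomology of $E_0\times C$ with supports proper over $S$. This is compatible with
restriction to smaller $L_0$, $S$ and $C$.
\end{lem}

\begin{proof}
The left side is computed on $(E_0\times S)/L_0$, where $\delta(p,s)=(p-\delta,\delta s)$.
There the sheaf becomes $\iota_!\Z$, for the natural map
$\iota\colon E_0\times C\to(E_0\times S)/L_0$. This map has discrete fibres, so
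$\iota_!\Z=R\iota_!\Z$. The map $\pi[p,s]=p\cdot s$ to $S$ is proper, with fibre $E_0/L_0$,
and $\pi\iota=\alpha$. Hence $R\pi_*\iota_!\Z=R\alpha_!\Z$. All these maps commute with the
inclusions.
\end{proof}

For $(L,X,D_v)$ the map $\alpha$ is an oriented affine bundle with fibre $\ker x$, of dimension
$n-2$. So $H^k_L(X,\cD_v)$ vanishes for $k<n-2$, and for $k=n-2$ it is infinite cyclic,
generated by the Thom class. The same holds for $(L,F_x,\text{point})$.

\begin{thm}\label{dd}
The Dixmier--Douady class of $\cG_n$ is the pull-back of $[\varepsilon]\in H^n(\G,\Z)$, and it
has degree $1$. The group $H^{n-2}_\G(X,\cD_0)$ is infinite cyclic, generated by $\dv\Gamma$.
Hence a gerbe of degree $k$ on $X$ that has a meromorphic section with divisor in $\cD_0$
equals $\cG_n^k$.
\end{thm}

\begin{proof}
The first claim is \eqref{dB}. The fundamental class of $L$ is represented by
\[
\sum_{\sigma\in S_n}\sgn\sigma\,(0,\,e_{\sigma(1)},\,e_{\sigma(1)}+e_{\sigma(2)},\,\dots,\,e_1+\dots+e_n).
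\]
Before the infinitesimal perturbation, the corresponding simplices triangulate
$\theta+[0,1]^n$. The only lattice point of this cube is $0$, and it is interior to one
simplex. So the degree is $1$.

By Lemma~\ref{thom} and the Hochschild--Serre spectral sequence, $H^{n-2}_\G(X,\cD_0)$ injects
into $H^{n-2}_L(X,\cD_0)=\Z$. It contains the class of $\dv\Gamma$, which has degree $1$.
So the degree maps it isomorphically onto $\Z$.
\end{proof}

The gerbe of \cite{F,FHRZ} has such a section and has degree $\pm1$. It is therefore $\cG_3$,
up to the sign convention.

\medskip
We now ask whether the sets $W_a$ can be replaced by the multiple intersections of an
invariant open covering $\cU$, as they can for $n=3$. Following \cite{FHRZ}, let
$C^\bullet_\G(\cU,\mathcal F)$ be the total complex of $C^p(\G,\check C^q(\cU,\mathcal F))$.
We first show that any divisor of non-zero degree involves a rational hyperplane $D_v$.

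\begin{lem}\label{rigid}
Let $n\ge4$, and let $\xi\in H^{n-2}_\G(X,\Div)$ have non-zero degree. Then for some
$v\in\Q^n$ the projection of $\xi$ to $H^{n-2}_L(X,\cD_v)$ is non-zero.
\end{lem}

\begin{proof}
\emph{Horizontal germs.} Call an irreducible germ of hypersurface at a point of $F_x$
\emph{horizontal} if it does not contain the germ of $F_x$. These germs span a subsheaf
$\mathcal H_x\subset\Div|_{F_x}$, which is a direct sum of skyscraper sheaves. The horizontal
branches of a divisor correspond to the isolated points of the preimage of $F_x$ in its
normalization, so they form a locally finite set. Discarding the other branches therefore
gives a retraction $\Div|_{F_x}\to\mathcal H_x$, equivariant for the stabilizer of $F_x$.

\emph{Choice of a fibre.} Let $S\subset X$ be the preimage of a closed ball in $Y$ on which
$x(e_1),x(e_2)$ are independent over $\R$. The group $\Z e_1+\Z e_2$ acts on $S$ freely and
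properly with compact quotient. By Hochschild--Serre, $H^*_L(S,\cdot)$ commutes with filtered
colimits. The same holds for each fibre in $S$. So $\xi|_S$ comes from a subsheaf generated by
the $L$-translates of the divisors of finitely many holomorphic functions on polydiscs. For
$x$ outside a nowhere dense set, none of these functions vanishes on an open piece of $F_x$.
For such $x$ the class $\xi|_{F_x}$ comes from $\mathcal H_x$.

Choose such an $x$ for which $K=\ker x$ is defined over $\Q$; these points are dense in $Y$.
Since the degree is non-zero, the retraction sends $\xi$ to a non-zero class
$\xi'\in H^{n-2}_L(F_x,\mathcal H_x)$.

\emph{Stabilizers.} Let $\mathbf A$ be the group of complex affine maps $g$ of $E_\C$ of
determinant $1$ with $g(p)-p\in K_\C$ for all $p$. It acts algebraically on $\bar X$ and fixes
$F_x$ pointwise. Its linear parts form the group $\mathbf N=\Hom(E/K,K_\C)\rtimes\SL(K_\C)$.
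Let $Z$ be a horizontal germ, with prime equation $f$. Its stabilizer $\mathbf A_Z$ is Zariski
closed, because the ideal $(f)$ is determined by its images in the spaces of finite jets.

The group $\mathbf A_Z$ contains no non-zero translation $k$. Otherwise it would contain
$\C k$, and $f$ would divide $x'(k)\,\partial_wf$, where $(w,x')$ is the variable point.
But $f$ does not divide $x'(k)$, since $Z$ is horizontal. Nor does it divide $\partial_wf$,
which vanishes to lower order along $F_x$.

In particular $L$ acts freely on the horizontal germs. By Lemma~\ref{thom},
$H^{n-2}_L(F_x,\mathcal H_x)$ is a direct sum of copies of $\Z$ indexed by their $L$-orbits.
Choose $Z$ in an orbit that occurs in $\xi'$. The class $\xi'$ has finite support and is
invariant under $\mathbf N(\Z)$, so a subgroup of finite index in $\mathbf N(\Z)$ preserves
this orbit. Such a subgroup is Zariski dense in $\mathbf N$. Hence the Zariski closure
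$\mathbf S$ of $\mathbf A_Z\cap\G$ is a $\Q$-group that maps isomorphically onto $\mathbf N$.

\emph{A fixed point.} Choose a rational complement $E'$ to $K$. The copy of $\SL(K)$ in
$\mathbf S$ whose linear parts fix $E'$ is semisimple, so it fixes a rational point. Take this
point as origin. The element of $\mathbf S$ above $T\in\Hom(E',K)$ is
$p\mapsto p+Tp+c(T)$, where $c\colon\Hom(E',K)\to K$ is linear, rational and
$\SL(K)$-equivariant. By Schur's lemma $c(T)=-Tv$ for some rational $v\in E'$. Then
$\mathbf S$ fixes $v$.

Since $\dim K\ge2$, the group $\mathbf N$ is transitive on the linear forms $x'$ with
$x'|_K\ne0$. Normalizing $y'(v)=1$, we see that $\mathbf S$ is transitive on the set where
$y'(v)\neq0$ and $x'|_K\neq0$. Its vector fields are tangent to $Z$, so
$Z\subset D_v\cup\{x'|_K=0\}$. The second set has codimension at least two. Thus $Z$ is a germ
of $D_v$, and the projection of $\xi$ to $\cD_v$ is non-zero already on $F_x$.
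\end{proof}

\begin{thm}\label{nogo}
Let $n\ge4$ and let $\cU$ be any invariant open covering of $X$. If the coboundary of a cochain
$s\in C^{n-2}_\G(\cU,\cM^\times)$ takes values in $\cO^\times$, then the gerbe it defines has
degree $0$. In particular $\cG_n$ has no meromorphic section on $\cU$.
\end{thm}

\begin{proof}
Suppose that the degree is not zero. By Lemma~\ref{rigid}, for some rational $v$ a non-zero
class $\xi\in H^{n-2}_L(X,\cD_v)$ is represented by a cocycle on $\cU$.

Write $n=2m+r$ with $r\in\{0,1\}$, so that $m\ge2$. Identify $L$ with $\Z[i]^m\oplus L_0$,
where $L_0=\Z^r$. Let $S\cong\C P^{m-1}$ be the set of $y\in D_v$ for which $x$ is complex
linear on $\C^m$ and zero on $L_0$. The span $E_0$ of $L_0$ acts trivially on $S$. Over $S$ the
bundle $\ker x$ is the sum of $E_0$ and the tautological bundle of complex hyperplanes, whose
Euler class generates $H^{2m-2}(S,\Z)$. By Lemma~\ref{thom}, the restriction map
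\[
H^{n-2}_L(X,\cD_v)\longrightarrow H^{n-2}_{L_0}(S,\Z[L_0])=H^{2m-2}(S,\Z)
\]
sends the Thom class to this Euler class, up to sign. So the image of $\xi$ is not zero.

On the other hand, $m$ members of $\cU$ cover $S$. To see this, note that a subgroup $\Delta$
of finite index in $\SL_m(\Z)$ embeds in $\G$ by $g\mapsto(p\mapsto v+g(p-v))$, and preserves
$S$. It contains a positive power $g$ of
$\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)\oplus1_{m-2}$. This element has an
attracting fixed point in $S$, whose basin is the complement of a hyperplane $H$. If $O\in\cU$
contains that point, then any compact subset of $S-H$ lies in $g^{-k}O\in\cU$ for large $k$.
The same holds for every $\Delta$-translate of $H$. As $\Delta$ acts irreducibly on $\C^m$,
some $m$ translates of $H$ have empty intersection. So $S$ is a union of $m$ compact sets,
each missing one of these translates, and the claim follows.

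Let $\cU'$ be the covering of $S$ indexed by the $L_0$-orbits of these $m$ members. It consists
of at most $m$ distinct sets, so its \v Cech cohomology vanishes in degrees $\ge m$. Hence the
cohomology of $C^\bullet_{L_0}(\cU',\Z[L_0])$ vanishes in degrees $\ge m+r$. The image of $\xi$
comes from this complex, and $n-2\ge m+r$. This is a contradiction.
\end{proof}

\medskip
We turn to smoothing. Let $M\subset L$ be a sublattice of prime index $\ell$, and let $\G_M$
be its stabilizer in $\G$. We keep only the tuples in which no $u_i$ lies in $M$. They still
form a resolving system for $\G_M$, because in a basis with $M=\ell\Z\oplus\Z^{n-1}$ the vector
$(1,k_2,\dots,k_n)$ used above is not in $M$.

For a character $\chi$ of $L/M$, let $R^\chi$ be obtained from $R$ by
$q^\delta\mapsto\chi(\delta)q^\delta$. Then $R^M=\ell^{-1}\sum_\chi R^\chi$ is the part of the
series supported on $M$. Let $u\notin M$ be primitive. Then $\ell u$ is primitive in $M$ and
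$M/\Z\ell u=L/\Z u$. Moreover $\res_{\ell u}R^M=\res_uR$, since $R^\chi$ has no pole along
$q^u=1$ for $\chi\ne1$. Write $g^M$ for the product $g$ formed with the lattice $M$, and put
\[
\Theta_u(R)=g^M_{\ell u}(R^M)^\ell/g_u(R),\qquad \Theta_b=\prod_j\Theta_{u_j}(Q_{b,j}).
\]
Thus $\Theta_b$ is a finite product of quotients
\begin{equation}\label{shape}
G_r(z|\tau)^\ell/G_r(\ell z|\ell\tau),\qquad r\le n-2,
\end{equation}
and their inverses. The trace argument in the next proof is that of \cite{CDG,M2}. What is new
is that the result is a cocycle for the whole of $\G_M$.

\begin{thm}\label{smooth}
Let $k=\lfloor n/(\ell-1)\rfloor$. Then $d\Theta$ takes values in the $\ell^k$-th roots of
unity, so $\Theta^{\ell^k}$ defines a class in $H^{n-2}_{\G_M}(X,\cM^\times)$.
For $\ell\ge n+2$ the cochain $\Theta$ is itself a cocycle.
\end{thm}

\begin{proof}
As in Theorem~\ref{main}, $(d\Theta)_a=\e(-\sum_{\chi\ne1}B(R_a^\chi))$. For $\chi\neq1$ we
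have $\chi(u_j)\ne1$, so $R_a^\chi$ is regular at $q=1$. Its value $B(R_a^\chi)$ lies in
$(1-\zeta_\ell)^{-n}\Z[\zeta_\ell]$, and the sum over $\chi$ is the trace of this number.
The inverse different of $\Z[\zeta_\ell]$ is $(1-\zeta_\ell)^{2-\ell}$, and
$k(\ell-1)-n\ge2-\ell$. So the trace lies in $\ell^{-k}\Z$.
\end{proof}

Now let $\mathbb K$ be a number field of degree $n\ge3$ with exactly one complex place. Let
$x=\sigma_0$ be a complex embedding and $\sigma_1,\dots,\sigma_{n-2}$ the real embeddings.
Identify $L$ with a lattice in $\mathbb K$, and let $v\in\mathbb K-L$. Let $U\cong\Z^{n-2}$ be
a subgroup of finite index of the totally positive units that preserves $L$, $M$ and $v+M$.
It embeds in $\G_M$ by $\epsilon\mapsto(p\mapsto\epsilon(p+v)-v)$, and then fixes the point
$y=(x(v),x)$.

The point $y$ lies on no $D_\delta$ with $\delta\in L$, so $\Theta_b(y)\in\C^\times$ whenever
$y\in W_b$. The tuples that we have kept span a free resolution of $\Z$ over $U$. Evaluating
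$\Theta(y)$ on a chain that represents a generator $[U]$ of $H_{n-2}(U,\Z)$ gives a number
$\Theta(U)$. It is a product of terms \eqref{shape} and their inverses, with arguments in
$x(\mathbb K)$. By Theorem~\ref{smooth} it is independent of the chain, up to an $\ell^k$-th
root of unity. For a related independence result in the cubic case see \cite{Gr}. Put
\[
\omega=\ell\cdot1_M-1=\sum_{\chi\ne1}\chi,\qquad
\zeta(s)=\sum_{\substack{\delta\in L/U\\ \delta+v\gg0}}\frac{\omega(\delta)}{N(\delta+v)^s},
\]
where $N$ is the norm and $\gg0$ means positive at all real places.

\begin{thm}\label{klf}
For one of the two choices of $[U]$ we have $\zeta'(0)=\log|\Theta(U)|^2$.
\end{thm}

The proof splits $\zeta'(0)$ into one term for each infinite place, an idea that comes from
Shintani's method; compare \cite{RS,Ya}. We use equivariance under translations to show that
the real places contribute nothing.

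\begin{proof}
\emph{Step 1: functions supported in cones.} Let $\Pi=U\ltimes L$. For an open cone
$\Omega\subset E-\{0\}$, let $\cB_\Omega$ be the space of functions $L\to\C$ of polynomial
growth whose support lies, up to a finite set, in a closed cone contained in
$\Omega\cup\{0\}$. Suppose that $\Omega$ is convex and non-empty. For $u\in\Omega\cap L$ the
operator $1-q^u$ on $\cB_\Omega$ has the inverse $\sum_{k\ge0}q^{ku}$. It acts by zero on
cohomology, so $H^*(L,\cB_\Omega)=0$. This applies to $\Omega_j=\{\sigma_j>0\}$ for $j\ge1$.

The cone $\Omega_0=\{x\ne0\}$ is a union of three half-spaces which meet pairwise and have no
common point. From the exact sequences
\[
0\to\cB_{\Omega\cap\Omega'}\to\cB_\Omega\oplus\cB_{\Omega'}\to\cB_{\Omega\cup\Omega'}\to0
\]
and $\cB_\emptyset=\C[L]$ we get $H^i(L,\cB_{\Omega_0})=H^{i+2}(L,\C[L])$. This is $\C$ for
$i=n-2$ and zero otherwise. Therefore
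\begin{equation}\label{van}
H^{n-2}(\Pi,\cB_{\Omega_0})\hookrightarrow H^{n-2}(L,\cB_{\Omega_0})=\C,\qquad
H^*(\Pi,\cB_{\Omega_j})=0\quad(j\ge1).
\end{equation}

\emph{Step 2: two Thom cocycles.} Let $f_b(\delta)$ be the order of $\Gamma_b$ along
$D_\delta$ near $F_x$. It is a sum of functions $c_+-c_-$, one for each factor
$g_{u_j}(Q_{b,j})$. Each of these is supported on finitely many translates of cones
$\R u_j\pm\sum_i\R_{\ge0}v_i$ with $\im(x(v_i)/x(u_j))>0$. So $f$ is a cocycle of $\Pi$ with
values in $\cB_{\Omega_0}$.

We construct a second cocycle, with values in $\cB_{\Omega_+}$, where
$\Omega_+=\bigcap_{j\ge0}\Omega_j$. Let
\[
A=\{r\in\R_{>0}^{n-1}\mid r_0^2r_1\cdots r_{n-2}=1\}.
\]
The group $U$ acts freely and cocompactly on $A$ by $r_j\mapsto r_j/|\sigma_j(\epsilon)|$, and
$\Pi$ acts freely on the contractible space $A\times E$. For $\delta\in L$ define
$\Phi_\delta\colon A\times E\to\R^{n-2}$ by
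\[
\Phi_\delta(r,p)_j=r_j\,\sigma_j(\delta-p)\,\bigl(1+r_0^2|x(\delta-p)|^2\bigr)^{-1/2}.
\]
Let $\mu$ be an $(n-2)$-form of integral $1$ with compact support in the open positive
orthant. For a smooth singular simplex $c$ in $A\times E$ put
$f'(c)(\delta)=\int_c\Phi_\delta^*\mu$. This is a $\Pi$-equivariant cocycle with values in
$\cB_{\Omega_+}$.

We claim that $[f']=\pm[f]$ in $H^{n-2}(\Pi,\cB_{\Omega_0})$. Consider the module of all
functions on $L$ on whose support $x$ is proper. Evaluation at $\delta=0$ identifies its
$L$-cohomology with the cohomology of $E$ with supports proper over $\C$. With integer values
this is $\Z$ in degree $n-2$, and $f$ is a generator because it has degree $1$. The cocycle
$f'$ corresponds to the form $\Phi_0^*\mu$ at fixed $r$, which has integral $\pm1$ on the
fibres of $x$. The claim now follows from \eqref{van}.

On a closed subcone of $\Omega_+$ the norm $N(p)$ is comparable to $|p|^n$, so the support of
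a function in $\cB_{\Omega_+}$ meets each $U$-orbit in a finite set. The class $[U]$ is
represented by $(A\times\{-v\})/U$. If $\delta+v\gg0$, the map $\Phi_\delta(\cdot,-v)$ is a
diffeomorphism of $A$ onto the positive orthant, since $r_0$ is determined by the monotone
equation
\[
r_0^2\bigl(1+r_0^2|x(\delta+v)|^2\bigr)^{(n-2)/2}=\prod_{j\ge1}\sigma_j(\delta+v)/(\Phi_\delta)_j .
\]
Otherwise its image misses the orthant. So, for a suitable orientation, $\psi=f'([U])$
satisfies
\begin{equation}\label{orbit}
\sum_{\delta'\in U\delta}\psi(\delta')=
\begin{cases}1&\text{if }\delta+v\gg0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 3: regularized sums.} Let $\cS$ be the space of rapidly decreasing functions on
$L$. The Fourier transform of a function of polynomial growth is a distribution on the torus
of characters of $L$. Let $\cN_\Omega\subset\cB_\Omega+\cS$ consist of the functions whose
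Fourier transform vanishes near the non-trivial characters of $L/M$. Both spaces are stable
under convolution with $\cS$. For $u\notin M$ the function $1-q^u$ does not vanish at those
characters, so it acts invertibly on the quotient. For $U$-invariant $\Omega$ it follows that
\begin{equation}\label{iso}
H^*(\Pi,\cN_\Omega)\cong H^*(\Pi,\cB_\Omega+\cS).
\end{equation}

Call a smooth function $\varphi$ on $E$ a \emph{symbol} if, for some $m$, all its derivatives
satisfy $\partial^\beta\varphi(p)=O((1+|p|)^{m-|\beta|})$. Let $\psi\in\cN_\Omega$. Let
$\lambda$ be a function on $L$ such that $(\lambda-\varphi)\psi\in\cS$ for some symbol
$\varphi$. For $\rho\in C_c^\infty(E)$ equal to $1$ near $0$, put
\[
\Sigma(\psi,\lambda)=\lim_{t\to0}\sum_{\delta\in L}\omega(\delta)\psi(\delta)\lambda(\delta)\rho(t\delta).
\]
To see that the limit exists, note that the Fourier transform of $\omega\psi$ vanishes near the
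trivial character. So $\omega\psi=\kappa*(\omega\psi)$ for some even $\kappa\in\cS$ all of
whose moments vanish. By Taylor's formula, convolution with $\kappa$ takes bounded families of
symbols to bounded families in $\cS$. The symbols $\varphi(p)\rho(tp)$ with $0<t\le1$ form a
bounded family. Dominated convergence gives
\begin{equation}\label{reg}
\Sigma(\psi,\lambda)=\sum_L\omega\psi\cdot(\lambda-\varphi+\kappa*\varphi).
\end{equation}
In particular $\Sigma(\psi,1)=0$, and $\Sigma$ is unchanged when $U$ acts on both arguments.

Put $\lambda_0(\delta)=\log|x(\delta+v)|^2$ and $\lambda_j(\delta)=\log|\sigma_j(\delta+v)|$
for $j\ge1$. These functions have polynomial growth, because $|N(\delta+v)|$ is bounded below.
On a closed subcone of $\Omega_j$, the function $\lambda_j$ agrees with a symbol outside a
finite set. A unit changes $\lambda_j$ by a constant. Hence $\Sigma(\cdot,\lambda_j)$ is a
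$U$-invariant linear form on $\cN_{\Omega_j}$.

\emph{Step 4: splitting $\zeta'(0)$.} By \eqref{iso} we may replace $f'$ by a cohomologous
cocycle with values in $\cN_{\Omega_+}$. Let $\psi$ now be its value on $[U]$. Orbit sums are
$U$-invariant linear forms on $\cB_{\Omega_+}+\cS$, so \eqref{orbit} still holds. Thus for
large $\re s$
\[
\zeta(s)=\Sigma\bigl(\psi,|N(\cdot+v)|^{-s}\bigr).
\]
In \eqref{reg} take for $\varphi$ the product of $|N(\cdot+v)|^{-s}$ with a fixed smooth
cut-off function that is homogeneous at infinity. The resulting series converges locally
uniformly for all $s\in\C$. Differentiating it, we get
\[
\zeta'(0)=-\sum_{j=0}^{n-2}\Sigma(\psi,\lambda_j).
\]
For $j\ge1$ our class vanishes in $H^{n-2}(\Pi,\cN_{\Omega_j})$, by \eqref{van} and
\eqref{iso}. So $\Sigma(\psi,\lambda_j)=0$.

Each $f_b$ is a sum of functions invariant under translation by a vector $u\notin M$. Their
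Fourier transforms are supported on $q^u=1$, so $f$ takes values in $\cN_{\Omega_0}$.
By Step 2 and \eqref{iso},
\[
\zeta'(0)=\pm\Sigma(f([U]),\lambda_0).
\]

\emph{Step 5: the complex place.} It remains to show that
$\Sigma(c_+-c_-,\lambda_0)=\log|\Theta_u(R)|^2$, where $c_\pm$ are the expansions of
$\res_uR$. Sum by parts repeatedly in the direction $u$, using $\chi(u)\ne1$. The sum then
becomes absolutely convergent, with a bound uniform in $t$. So the limit may be taken
separately on each line $\delta+\Z u$. Choose $\delta\in M$ on the line and put
$z=y(\delta)/x(u)$. If $\im z\ne0$, the Fourier transform of $k\mapsto\log|z+k|^2$ at
$\nu\ne0$ is $-\e(\nu\re z)e^{-2\pi|\nu\im z|}/|\nu|$. By Poisson summation, the regularized
sum of $\omega\lambda_0$ over the line is
\[
-\sum_{\nu\in\ell^{-1}\Z-\Z}\frac{\e(\nu\re z)e^{-2\pi|\nu\im z|}}{|\nu|}
=\log\left|\frac{(1-\e(\pm z/\ell))^\ell}{1-\e(\pm z)}\right|^2 .
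\]
The right side is the same for both signs, and by continuity it gives the regularized sum for
$z\in\R-\Z$ as well. Multiplying by $c_+(\delta)-c_-(\delta)$ and summing over the lines gives
$\log|\Theta_u(R)|^2$.
\end{proof}

For example, let $\mathfrak f$ be a proper integral ideal of $\mathbb K$, and let
$\mathfrak a,\mathfrak b$ be integral ideals prime to $\mathfrak f$, with $N\mathfrak a=\ell$.
Take $M=\mathfrak f\mathfrak b^{-1}$, $L=\mathfrak a^{-1}M$ and $v=1$, and let $U$ be the group
of totally positive units congruent to $1$ modulo $\mathfrak f$. The partial zeta functions of
the narrow ray classes vanish at $0$, so Theorem~\ref{klf} reads
\[
\ell\,\zeta_{\mathfrak f}'(\mathfrak b,0)-\zeta_{\mathfrak f}'(\mathfrak a\mathfrak b,0)
=\log|\Theta(U)|^2 .
\]
This is a limit formula of the form conjectured in \cite{M3}, for smoothing ideals of prime
norm. The arguments of the gamma functions come from our cocycle, and we have not compared them
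with those chosen there. In view of \cite{BCG,M3} one expects $\Theta(U)$ to be an algebraic
unit; we prove nothing about this.

\begin{thebibliography}{99}

\bibitem{BCG} N. Bergeron, P. Charollois and L. E. Garc\'ia,
\emph{Elliptic units for complex cubic fields}, preprint (2023).

\bibitem{CDG} P. Charollois, S. Dasgupta and M. Greenberg,
\emph{Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method},
Comment. Math. Helv. \textbf{90} (2015), 435--477.

\bibitem{F} G. Felder (joint work with A. Henriques, C. A. Rossi and C. Zhu),
\emph{Elliptic gamma functions, triptic curves and $\SL_3(\Z)$}, arXiv:math/0604588.

\bibitem{FHRZ} G. Felder, A. Henriques, C. A. Rossi and C. Zhu,
\emph{A gerbe for the elliptic gamma function}, Duke Math. J. \textbf{141} (2008), 1--74.

\bibitem{FV} G. Felder and A. Varchenko,
\emph{The elliptic gamma function and $\SL(3,\Z)\ltimes\Z^3$},
Adv. Math. \textbf{156} (2000), 44--76.

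\bibitem{Gr} T. Gray, \emph{Cocycle relations and elliptic gamma values}, arXiv:2610.10365.

\bibitem{H} R. Hill, \emph{Shintani cocycles on $\mathrm{GL}_n$},
Bull. London Math. Soc. \textbf{39} (2007), 993--1004.

\bibitem{M1} P. L. L. Morain, \emph{Geometric families of multiple elliptic Gamma functions
and arithmetic applications, I}, arXiv:2510.16515.

\bibitem{M2} P. L. L. Morain, \emph{Geometric families of multiple elliptic Gamma functions
and arithmetic applications, II}, arXiv:2602.06561.

\bibitem{M3} P. L. L. Morain, \emph{Geometric families of multiple elliptic Gamma functions
and arithmetic applications, III}, arXiv:2610.12169.

\bibitem{Na} A. Narukawa, \emph{The modular properties and the integral representations of
the multiple elliptic gamma functions}, Adv. Math. \textbf{189} (2004), 247--267.

\bibitem{Ni} M. Nishizawa, \emph{An elliptic analogue of the multiple gamma function},
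J. Phys. A \textbf{34} (2001), 7411--7421.

\bibitem{RS} T. Ren and R. Sczech, \emph{A refinement of Stark's conjecture over complex cubic
number fields}, J. Number Theory \textbf{129} (2009), 831--857.

\bibitem{So} D. Solomon, \emph{Algebraic properties of Shintani's generating functions:
Dedekind sums and cocycles on $\mathrm{PGL}_2(\Q)$},
Compositio Math. \textbf{112} (1998), 333--362.

\bibitem{Ya} S. Yamamoto, \emph{On Shintani's ray class invariant for totally real number
fields}, Math. Ann. \textbf{346} (2010), 449--476.

\end{thebibliography}

\end{document}
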